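\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}

\title{Tiling and spectrality over prime fields are independent and NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuglede's conjecture, that a set tiles exactly when it is spectral, is known to fail in $\Z_p^d$. We show that in large fixed dimension neither property determines the other, even with the help of an additional efficiently checkable condition, unless P $=$ NP. Given any two graphs, we construct in polynomial time a prime $p$ and a set $E\subseteq\Z_p^{33}$ which tiles if and only if the first graph is 3-colorable, and which is spectral if and only if the second graph is 3-colorable. Hence it is NP-complete to decide whether a given spectral set tiles, and NP-complete to decide whether a given tile is spectral. The same holds for every fixed prime $p\geq5$ when the dimension is allowed to grow. This answers, for finite abelian groups, a question of Kolountzakis and Matolcsi on the complexity of the two properties.
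\end{abstract}

\tableofcontents

\section{Introduction}

A subset $E$ of a finite abelian group \emph{tiles} if the group can be partitioned into translates of $E$. It is \emph{spectral} if $L^2(E)$ has an orthogonal basis of characters. This paper asks how much one of these properties says about the other in vector spaces over prime fields.

Fuglede \cite{Fu74} conjectured that the two properties are equivalent in $\mathbb R^d$. Tao \cite{T04} disproved this using a spectral subset of $\Z_3^5$ that does not tile. Kolountzakis and Matolcsi \cite{KM06a} then found tiles without spectra. Both implications are now known to fail in dimension three \cite{KM06b,FMM06} and in dimension two \cite{Z26}.

Over prime fields, Iosevich, Mayeli and Pakianathan \cite{IMP17} proved the conjecture in $\Z_p^2$. Aten et al.\ \cite{AAB17} showed that every tile of $\Z_p^3$ has a subspace as a tiling partner and is therefore spectral. They also constructed spectral sets that do not tile in $\Z_p^5$ for all odd $p$, and asked whether tiles over prime fields are spectral in every dimension. Ferguson and Sothanaphan \cite{FS20} and Mattheus \cite{M20} lowered the dimension of the counterexamples to four. For $p=2$, Kadowaki \cite{K26} proved the conjecture in dimension seven, while Fan and Kadir found a tile of $\Z_2^{13}$ with no spectrum (see \cite[Section 1]{K26}).

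These counterexamples leave room for a corrected conjecture. The spectral sets of \cite{T04,AAB17,FS20,M20} fail to tile for a visible reason: their size is not a power of $p$. One might hope that a spectral set tiles whenever it passes some further test, and likewise in the other direction. A related question was raised by Kolountzakis and Matolcsi \cite{KM06b}, who asked how hard it is to decide whether a subset of a finite abelian group tiles or is spectral. Our main result shows that the two properties can be programmed independently of each other.

\begin{theorem}\label{main1}
Let $e\geq3$ be odd, let $q$ be a power of a prime $p>e$ with $\gcd(e,q-1)=1$, and put $d=e^2+4e+12$. Let $\Gamma$ and $\Gamma'$ be graphs on $n\geq e$ vertices, and suppose that $q>(3n+2)^4$. Then there is a set $E\subseteq\F_q^d$ such that:
\begin{itemize}
\item[(a)] $E$ tiles if and only if $\Gamma$ is $3$-colorable.
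\item[(b)] $E$ is spectral if and only if $\Gamma'$ is $3$-colorable.
\end{itemize}
For fixed $e$, the set $E$ can be computed from $\Gamma$ and $\Gamma'$ in time polynomial in $q$.
\end{theorem}

The main case is $e=3$ and $q=p\equiv2\bmod3$, where $d=33$.

In the next theorem a set $E\subseteq\Z_p^d$ is given by its indicator function, a string of length $p^d$. We call a problem with a promise on its input NP-complete if the problem without the promise is in NP, and an NP-complete problem reduces to it by a reduction whose output always satisfies the promise.

\begin{theorem}\label{main2}
Consider the following two problems for $E\subseteq\Z_p^d$.
\begin{itemize}
\item[(T)] Given that $E$ is spectral, decide whether $E$ tiles.
\item[(S)] Given that $E$ tiles, decide whether $E$ is spectral.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] For every fixed $d\geq33$, with $p$ part of the input, (T) and (S) are NP-complete.
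\item[(b)] For every fixed prime $p\geq5$, with $d$ part of the input, (T) and (S) are NP-complete.
\item[(c)] Without the promises, deciding whether $E$ tiles and deciding whether $E$ is spectral are NP-complete for every fixed $d\geq20$.
\end{itemize}
\end{theorem}

Thus, unless P $=$ NP, no condition checkable in polynomial time repairs either direction of Fuglede's conjecture in dimension $33$. Unless NP $=$ coNP, there is not even a system of short certificates for the failure of a spectral set to tile, or of a tile to be spectral. In particular, divisibility conditions and linear programs of polynomial size cannot account for all such failures. Taking $\Gamma'=K_4$ in Theorem \ref{main1} also gives tiles without spectra in $\Z_p^{33}$ for all large $p\equiv2\bmod3$, unconditionally.

The proof uses several earlier ideas. Stacking sets that have a common tiling partner, or a common spectrum, is the method of \cite{KM06a,FMM06}. Greenfeld and Tao \cite{GT24,GT25} translated tiling into functional equations and merged many tiling equations into one by means of a suitable partition. They proved in this way that tiling is undecidable in groups $\Z^2\times G_0$, with the finite group $G_0$ part of the input. Finally, we use that every translate of $z^e$ permutes the field, which for $e=3$ also underlies the planes of Walker \cite{W76} and the flocks of Fisher and Thas \cite{FT79}.

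There are two new difficulties. First, the group must have polynomial size and bounded dimension, so only boundedly many unknown functions are available. The natural constraints on them tend to have linear solutions, and those carry almost no information. Second, the tiling problem and the spectral problem are transposes of one another, and we must control each without disturbing the other.

In Sections \ref{sec:cc} and \ref{sec:rules} we reduce tiling and spectrality to a system of constraints on slopes and its transpose. Section \ref{sec:gadget} constructs a system that is solvable but has no linear solution. Section \ref{sec:graph} uses it to encode a graph. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, and the last section records what remains open.

\section{Common complements}\label{sec:cc}

Throughout, $\F=\F_q$ with $q=p^k\geq7$ odd, and subspaces are $\F$-linear. Let $\chi$ be a nontrivial additive character of $\F$. For $E\subseteq\F^d$ we write
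$$\widehat E(\xi)=\sum_{x\in E}\chi(-x\cdot\xi).$$
We use two standard facts (see \cite[Sections 3 and 4]{AAB17}). A set $T$ is a tiling partner of $E$ if and only if $|E||T|=q^d$ and $(E-E)\cap(T-T)=\{0\}$. A set $B$ is a spectrum of $E$ if and only if $|B|=|E|$ and $\widehat E(\xi-\xi')=0$ for all distinct $\xi,\xi'\in B$. If $V$ is a subspace, then $\widehat V$ equals $|V|$ on $V^\perp$ and $0$ elsewhere.

\begin{definition}
A \emph{common complement} of a family of subspaces is a set that contains exactly one point of each coset of each subspace in the family.
\end{definition}

\begin{lemma}\label{partition}
For $r\geq1$, the space $K=\F^{2r+1}$ can be partitioned into $q^r$ sets $C_u$ with $C_u-C_u=K$ for every $u$.
\end{lemma}

\begin{proof}
Let $L$ be the field with $q^r$ elements and identify $K$ with $L\times L\times\F$. Let $Q$ be the set of nonzero squares of $\F$. For $u\in L$ put
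$$C_u=\{(z,z^2+u,s): z\in L,\ s\in Q\}\cup\{(z^2+u,z,s): z\in L,\ s\notin Q\}.$$
These sets partition $K$.

For $c\neq0$, the equation $y_1^2-y_2^2=c$ has $q-1\geq6$ solutions, and at most four of them have $y_1y_2=0$. Hence $Q-Q=\F$. Multiplying by a nonsquare shows that the nonsquares also have difference set $\F$.

Now let $(c_1,c_2,c_3)\in K$. If $c_1\neq0$, we can solve $(z+c_1)^2-z^2=c_2$, so this vector is a difference of two points in the first part of $C_u$. If $c_2\neq0$, we use the second part in the same way. If $c_1=c_2=0$, we use two points of the first part with the same $z$.
\end{proof}

\begin{proposition}\label{stack}
Let $(V_u)$ be a family of $q^r$ subspaces of $\F^{a+b}$, each of dimension $b$, with repetitions allowed. Put
$$E=\bigcup_u V_u\times C_u\subseteq\F^{a+b}\times K.$$
\begin{itemize}
\item[(a)] $E$ tiles if and only if the $V_u$ have a common complement.
\item[(b)] $E$ is spectral if and only if the $V_u^\perp$ have a common complement.
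\end{itemize}
\end{proposition}

\begin{proof}
Note that $|E|=q^b|K|$.

(a) If $T$ is a common complement, then $T\times\{0\}$ is a tiling partner of $E$. Conversely, let $T'$ be a tiling partner of $E$, so that $|T'|=q^a$. By Lemma \ref{partition}, $E-E$ contains $V_u\times K$ for every $u$. Hence the components in $\F^{a+b}$ of the points of $T'$ are pairwise incongruent modulo each $V_u$. Since $V_u$ has $q^a$ cosets, they form a common complement.

(b) We have
$$\widehat E(\xi,\kappa)=q^b\sum_{u:\ \xi\in V_u^\perp}\widehat{C_u}(\kappa).$$
This vanishes if $\xi$ lies in no $V_u^\perp$. It also vanishes if $\xi=0$ and $\kappa\neq0$, since the $C_u$ partition $K$. So if $B$ is a common complement of the $V_u^\perp$, then $B\times K$ is a spectrum of $E$.

Conversely, let $B'$ be a spectrum. For some $\kappa_0$, the set $B=\{\xi:(\xi,\kappa_0)\in B'\}$ has at least $q^b$ elements. If $\xi$ is a difference of two distinct elements of $B$, then $\widehat E(\xi,0)=0$. Since every $\widehat{C_u}(0)$ is positive, $\xi$ lies in no $V_u^\perp$. As $V_u^\perp$ has $q^b$ cosets, $B$ is a common complement.
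\end{proof}

\section{Slope rules}\label{sec:rules}

Let $h\in\F^a$ be nonzero. The \emph{slopes along $h$} of a function $f:\F^a\to\F$ are the elements
$$\frac{f(x+sh)-f(x)}{s},\qquad x\in\F^a,\quad s\in\F\setminus\{0\}.$$
We say that $f$ is \emph{constant along $h$} if all these slopes are $0$.

\begin{definition}
A \emph{rule} is a triple $(h,\eta,A)$ with $0\neq h\in\F^a$, $0\neq\eta\in\F^b$ and $A\subseteq\F$. A function $\psi:\F^a\to\F^b$ \emph{obeys} the rule if all slopes of $\eta\cdot\psi$ along $h$ lie in $A$. A \emph{system} is a set of rules, and a \emph{solution} is a function that obeys all of them.

The \emph{transpose} of $(h,\eta,A)$ is $(\eta,h,A)$, which is a rule for functions $\F^b\to\F^a$. We write $\mathcal S^T$ for the set of transposes of the rules in $\mathcal S$.
\end{definition}

\begin{proposition}\label{translate}
Let $\mathcal S$ be a system of fewer than $q^{r-1}$ rules for functions $\F^a\to\F^b$. There is a set $E(\mathcal S)\subseteq\F^{a+b+2r+1}$ that tiles if and only if $\mathcal S$ has a solution, and is spectral if and only if $\mathcal S^T$ has a solution. For fixed $a,b,r$ it can be computed in time polynomial in $q$.
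\end{proposition}

\begin{proof}
Take the subspace $V_0=\{0\}\times\F^b$. For each rule $(h,\eta,A)$ and each $c\notin A$, also take
$$V(h,\eta,c)=\{(sh,y): s\in\F,\ \eta\cdot y=cs\}.$$
These are at most $q^r$ subspaces, each of dimension $b$. Repeat some of them to obtain exactly $q^r$, and let $E(\mathcal S)$ be the set of Proposition \ref{stack}.

The complements of $V_0$ are the graphs of functions $\psi:\F^a\to\F^b$. Two distinct points of such a graph are congruent modulo $V(h,\eta,c)$ precisely when $c$ is a slope of $\eta\cdot\psi$ along $h$. Hence the common complements are the graphs of the solutions of $\mathcal S$.

Next, $V_0^\perp=\F^a\times\{0\}$ and
$$V(h,\eta,c)^\perp=\{(\xi,s\eta): s\in\F,\ h\cdot\xi=-cs\}.$$
The isomorphism $(\xi,y)\mapsto(y,-\xi)$ takes these to $\{0\}\times\F^a$ and $V(\eta,h,c)$, which are the subspaces attached to $\mathcal S^T$. The result now follows from Proposition \ref{stack}. All the constructions can be carried out by exhaustive search in polynomial time.
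\end{proof}

A linear map solves $\mathcal S$ if and only if its transpose solves $\mathcal S^T$. To separate tiling from spectrality, we must therefore begin by excluding linear solutions.

\section{Construction of a solvable system with no linear solution}\label{sec:gadget}

From now on $e,p,q,n$ are as in Theorem \ref{main1}. In particular $p>e$ and $q>81e^4$.

Let $U=\F^2$ have coordinates $(x,t)$ and standard basis $\bx,\bt$. Let $P$ be the coordinate space with standard basis $\mathbf b_{i,l}$, where $2\leq i\leq e$ and $0\leq l\leq i$. Its dimension is
$$D=\tfrac12(e+1)(e+2)-3.$$
For $j\in\F$ and $2\le i\le e$, and for a polynomial $R(z)=\sum_{i=0}^eR_iz^i$ of degree at least $2$, put
$$h_j=j\bx-\bt,\qquad w_{i,j}=\sum_{l=0}^ij^l\,\mathbf b_{i,l},\qquad u_R=\sum_{i=2}^eR_i\mathbf b_{i,0},\qquad v_R=\sum_{i=2}^eR_i\mathbf b_{i,1}.$$
Let $\square$ denote the set of squares of $\F$, including $0$. The system $\mathcal G$, for functions $g:U\to P$, consists of the following rules.
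\begin{itemize}
\item[(G1)] $(h_j,w_{i,j},\{0\})$, for all $2\leq i\leq e$ and $j\in\F$.
\item[(G2)] $(\bx,u_R,\F\setminus\{-R_1\})$, for $R=(z-c)^e$ with $c\in\F$.
\item[(G3)] $(\bt,v_R,\square-R_1)$, for all $R$ with $R(0)=0$ and $R'=S^2$, where $S$ is a nonconstant polynomial of degree at most $(e-1)/2$.
\end{itemize}
Every such $S$ occurs in (G3), since $p>e$.

\begin{lemma}\label{model}
The function $\gamma$ with components $\gamma_{i,l}(x,t)=\binom ilx^{i-l}t^l$ solves $\mathcal G$.
\end{lemma}

\begin{proof}
We have
$$w_{i,j}\cdot\gamma=(x+jt)^i,\qquad u_R\cdot\gamma=R(x)-R_1x-R_0,\qquad v_R\cdot\gamma=t\,(R'(x)-R_1).$$
The first formula gives (G1) and the third gives (G3). The second gives (G2), because $(z-c)^e$ is injective on $\F$ when $\gcd(e,q-1)=1$.
\end{proof}

As an illustration, for $e=3$ this solution is
$$\gamma(x,t)=(x^2,\ 2xt,\ t^2,\ x^3,\ 3x^2t,\ 3xt^2,\ t^3).$$
The idea behind $\mathcal G$ is that (G1) and (G3) force any linear solution to behave like the derivative of $\gamma$ at some point $x=c$. Such a derivative violates (G2), because $(z-c)^e$ has a critical point at $c$. We now make this precise.

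\begin{lemma}\label{chain}
Let $2\leq i\leq e$, and let $g_0,\dots,g_i:U\to\F$ be functions such that $\sum_lj^lg_l$ is constant along $h_j$ for every $j\in\F$. Then there are polynomials $f$ and $\tilde f$ of degree at most $i$ with
$$g_0(x,t)=f(x),\qquad g_1(x,t)=tf'(x)+\tilde f(x).$$
\end{lemma}

\begin{proof}
A function that is constant along $h_j$ is a function of $x+jt$. Hence
\begin{equation}\label{expand}
\sum_{l=0}^ij^lg_l(x,t)=\sum_{\alpha=0}^{q-1}c_\alpha(j)(x+jt)^\alpha
\end{equation}
for some functions $c_\alpha:\F\to\F$. Write each $g_l$ as a polynomial of degree less than $q$ in each variable, and compare the coefficients of $x^{\alpha-\beta}t^\beta$. This shows that each function
$$j\mapsto\binom\alpha\beta j^\beta c_\alpha(j)$$
is given by a polynomial of degree at most $i$. Taking $\beta=0$, we see that each $c_\alpha$ is such a polynomial.

Suppose that $c_\alpha\neq0$ for some $\alpha>i$. There is a $\beta$ with $i<\beta<q-i$ and $\binom\alpha\beta\neq0$ in $\F$:
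\begin{itemize}
\item If $\alpha<q-i$, take $\beta=\alpha$.
\item If $\alpha\geq q-i$ and $q=p$, take $\beta=i+1$.
\item If $\alpha\geq q-i$ and $q>p$, take $\beta=p$. Since $i<p$, the coefficient of $p$ in the base $p$ expansion of $\alpha$ is $p-1$, so Lucas' theorem applies.
\end{itemize}
The polynomial $j^\beta c_\alpha(j)$ then has degree strictly between $i$ and $q$. It cannot agree on $\F$ with a polynomial of degree at most $i$, which is a contradiction.

So $c_\alpha=0$ for $\alpha>i$. Both sides of \eqref{expand} now have degree at most $2i<q$ in $j$, so they agree as polynomials in $j$. Comparing the coefficients of $j^0$ and $j^1$ gives the lemma, with $f(x)=\sum c_\alpha(0)x^\alpha$ and $\tilde f(x)=\sum c_\alpha'(0)x^\alpha$.
\end{proof}

\begin{proposition}\label{onto}
If $g$ solves $\mathcal G$, then $x\mapsto g_{2,1}(x,1)-g_{2,1}(x,0)$ is a bijection of $\F$.
\end{proposition}

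\begin{proof}
By (G1) and Lemma \ref{chain}, we have $g_{i,0}=f_i(x)$ and $g_{i,1}=tf_i'(x)+\tilde f_i(x)$ with $\deg f_i\leq i$. The function in the statement is $f_2'$, which has degree at most $1$. We must show that it is not constant.

Fix $x\in\F$. Define a linear functional $\Lambda$ on the polynomials in $z$ of degree at most $e-1$ by
$$\Lambda(1)=1,\qquad \Lambda(z^{i-1})=f_i'(x)/i\quad(2\leq i\leq e).$$
The slope of $v_R\cdot g$ along $\bt$ at $x$ is $\Lambda(R')-R_1$. So (G3) says that $\Lambda(S^2)\in\square$ whenever $\deg S\leq(e-1)/2$; for constant $S$ this is automatic.

Let $S$ be such a polynomial with $\Lambda(S)=0$, and put $\delta=\Lambda(S^2)$. Then $\Lambda((S+s)^2)=s^2+\delta$ for all $s\in\F$, so $\square+\delta=\square$. If $\delta\neq0$, this makes $\square$ a union of cosets of a group of order $p$. That is impossible, since $|\square|=(q+1)/2$. Hence $\delta=0$.

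Applying this to $S-\Lambda(S)$ gives $\Lambda(S^2)=\Lambda(S)^2$ for every $S$ of degree at most $(e-1)/2$. By polarization, $\Lambda(S_1S_2)=\Lambda(S_1)\Lambda(S_2)$ for any two such polynomials. Induction on $m$, splitting $z^m$ into two factors of nearly equal degree, now gives $\Lambda(z^m)=\Lambda(z)^m$ for $m\leq e-1$. Thus
$$f_i'(x)=i\left(\tfrac12f_2'(x)\right)^{i-1}\qquad(x\in\F,\ 2\leq i\leq e).$$

Suppose that $f_2'$ is the constant $2c$. Since $\deg f_i<p$, each $f_i$ is then affine with slope $ic^{i-1}$. For $R=(z-c)^e$, the slope of $u_R\cdot g$ along $\bx$ is
$$\sum_{i=2}^eR_i\,ic^{i-1}=R'(c)-R_1=-R_1.$$
This contradicts (G2).
\end{proof}

The rules (G1) allow solutions of degree up to $e$. Their transposes are far more rigid, and this asymmetry will let us separate the two problems.

\begin{proposition}\label{rigid}
If $\varphi:P\to U$ obeys the transposes of the rules (G1), then $\varphi$ is the sum of a constant and an $\F$-linear map.
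\end{proposition}

\begin{proof}
Write $\Delta_w\varphi(z)=\varphi(z+w)-\varphi(z)$. The hypothesis says that $h_j\cdot\Delta_w\varphi=0$ whenever $w$ is a scalar multiple of some $w_{i,j}$.

Fix such a $w$, and let $w'$ be a scalar multiple of $w_{i',j'}$ with $j'\neq j$. The values of $\Delta_w\Delta_{w'}\varphi$ are orthogonal to both $h_j$ and $h_{j'}$, so they are zero. By the Vandermonde determinant, these vectors $w'$ generate the additive group of $P$. Hence $\Delta_w\varphi$ is constant. The vectors $w$ also generate $P$, so $\Delta_w\varphi$ is constant for every $w\in P$. In other words, $L=\varphi-\varphi(0)$ is additive.

This completes the proof if $q=p$. In general, an additive map has the form
$$L(w)=\sum_{\kappa=0}^{k-1}L_\kappa w^{(p^\kappa)},$$
where the $L_\kappa$ are matrices over $\F$ and the power is taken coordinatewise. Since $h_j\cdot L(sw_{i,j})=0$ for all $s\in\F$, we get
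$$h_j\cdot L_\kappa w_{i,j}^{(p^\kappa)}=0\qquad\text{for all } \kappa,\ i,\ j.$$
Fix $\kappa\geq1$ and $i$. The left side is a polynomial in $j$ with exponents $lp^\kappa$ and $lp^\kappa+1$ for $0\leq l\leq i$. These exponents are distinct, and they are less than $q$ because $i<p$. The corresponding coefficients are, up to sign, the entries of the columns $L_\kappa\mathbf b_{i,l}$. Hence $L_\kappa=0$ for all $\kappa\geq1$.
\end{proof}

\section{Encoding a graph}\label{sec:graph}

Proposition \ref{onto} provides a slope that runs through the whole field. We use its values to address the vertices of a graph $\Gamma$, and we store the colors in the slopes of two further functions. First we choose names for the vertices and colors.

\begin{lemma}\label{labels}
Let $\Gamma$ have $n$ vertices. In time polynomial in $q$ one can find a set $M\subseteq\F$ of $3n+2$ elements, consisting of $0$, $1$ and elements $m_{v,c}$ indexed by vertices $v$ and colors $c\in\{1,2,3\}$, together with elements $\lambda_v\in\F$, $\theta\in\F$ and a set $\Phi\subseteq\F$, such that:
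\begin{itemize}
\item[(a)] $0\notin\Phi$.
\item[(b)] For $m\in M$, we have $\lambda_v-m\notin\Phi$ if and only if $m\in M_v:=\{m_{v,1},m_{v,2},m_{v,3}\}$.
\item[(c)] If $\lambda$ is none of the $\lambda_v$, then $\lambda\notin\Phi$ or $\lambda-1\notin\Phi$.
\item[(d)] The map $(m,m')\mapsto m+\theta m'$ is injective on $M\times M$.
\end{itemize}
The $\lambda_v$ are distinct.
\end{lemma}

\begin{proof}
Put $N=3n+2$, so that $q>N^4$. Starting from $\{0,1\}$, add the elements $m_{v,c}$ one at a time, so that each new element differs from every earlier one by something other than $0$ or $\pm1$. Then $m+1\notin M$ for every nonzero $m\in M$.

Let $M^+=M\cup(M+1)$. Choose the $\lambda_v$ one at a time so that the sets $\lambda_v-M^+$ are pairwise disjoint and avoid $0$. Each step excludes at most $4nN^2<q$ values. Put
$$\Phi=\bigcup_v\big(\lambda_v-(M\setminus M_v)\big).$$
Parts (a) and (b) follow at once.

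For (c), suppose that $\lambda\in\Phi$ is none of the $\lambda_v$. Then $\lambda=\lambda_v-m$ for some $v$ and some nonzero $m\in M$. So $\lambda-1=\lambda_v-(m+1)$ lies in $\lambda_v-M^+$ but not in $\lambda_v-M$. By disjointness, it is not in $\Phi$.

For (d), choose $\theta$ different from the at most $N^4$ quotients $(m_1-m_2)/(m_3-m_4)$ with $m_i\in M$ and $m_3\neq m_4$.
\end{proof}

Call the pair $(m_{v,c},m_{v',c'})$ a \emph{conflict} if either $v=v'$ and $c\neq c'$, or $vv'$ is an edge and $c=c'$. Pairs involving $0$ or $1$ are never conflicts.

Let $X=\F^3$ have coordinates $(x,y,t)$ and standard basis $\bx,\by,\bt$, so that $U\subseteq X$. Let $Y=P\oplus\F^3$. We write a function $\psi:X\to Y$ as
$$\psi=(g,\tau,\mu,\nu),$$
where $g$ takes values in $P$ and $\tau,\mu,\nu$ take values in $\F$. Since $U\subseteq X$ and $P\subseteq Y$, the rules of $\mathcal G$ are also rules for $\psi$. The system $\mathcal C(\Gamma)$ consists of the following $D+9$ rules.
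\begin{itemize}
\item[(C1)] The function $\mu$ and all components of $g$ are constant along $\by$. The functions $\tau$ and $\nu$ are constant along $\bx$. The function $g_{2,1}-\tau$ is constant along $\bx+\by$.
\item[(C2)] Along $\bt$, the slopes of $\mu$ and of $\nu$ lie in $M$, and the slopes of $g_{2,1}-\mu$ and of $\tau-\nu$ lie outside $\Phi$.
\item[(C3)] Along $\bt$, no slope of $\mu+\theta\nu$ equals $m+\theta m'$ for a conflict $(m,m')$.
\end{itemize}
When (C1) holds we regard $g$ and $\mu$ as functions of $(x,t)$, and $\tau$ and $\nu$ as functions of $(y,t)$.

\begin{proposition}\label{color}
The system $\mathcal C(\Gamma)$ has the following properties.
\begin{itemize}
\item[(a)] Each of its rules allows the slope $0$.
\item[(b)] If $\Gamma$ is $3$-colorable, then $\mathcal G\cup\mathcal C(\Gamma)$ has a solution.
\item[(c)] If $\psi$ solves $\mathcal C(\Gamma)$ and $\rho(x)=g_{2,1}(x,1)-g_{2,1}(x,0)$ maps $\F$ onto $\F$, then $\Gamma$ is $3$-colorable.
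\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $0\in M$ and $0\notin\Phi$. The pair $(0,0)$ is not a conflict, so Lemma \ref{labels}(d) shows that (C3) allows $0$.

(b) Let $c(v)$ be a proper coloring. Define $\ell:\F\to M$ by $\ell(\lambda_v)=m_{v,c(v)}$. For every other $\lambda$, use Lemma \ref{labels}(c) to choose $\ell(\lambda)\in\{0,1\}$ with $\lambda-\ell(\lambda)\notin\Phi$. Then $\lambda-\ell(\lambda)\notin\Phi$ for all $\lambda$, and no two values of $\ell$ form a conflict. Put
$$g=\gamma(x,t),\qquad\tau=2yt,\qquad\mu=\ell(2x)\,t,\qquad\nu=\ell(2y)\,t.$$
Since $\gamma_{2,1}=2xt$, the rules (C1) and (C2) hold. Rule (C3) holds by Lemma \ref{labels}(d), and $\mathcal G$ holds by Lemma \ref{model}.

(c) Put $\tilde\rho(y)=\tau(y,1)-\tau(y,0)$. The last rule of (C1) shows that $\rho(s)-\tilde\rho(s)$ does not depend on $s$. So $\tilde\rho$ is also onto. For each vertex $v$, choose $x_v$ and $y_v$ with $\rho(x_v)=\tilde\rho(y_v)=\lambda_v$. By (C2) and Lemma \ref{labels}(b), there are colors $c(v)$ and $c'(v)$ such that
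$$\mu(x_v,1)-\mu(x_v,0)=m_{v,c(v)},\qquad\nu(y_v,1)-\nu(y_v,0)=m_{v,c'(v)}.$$
Applying (C3) at the point $(x_v,y_{v'},0)$ shows that $(m_{v,c(v)},m_{v',c'(v')})$ is not a conflict. The case $v=v'$ gives $c=c'$. The case in which $vv'$ is an edge then shows that $c$ is a proper coloring.
\end{proof}

Together with Proposition \ref{onto}, this gives
\begin{equation}\label{oneblock}
\mathcal G\cup\mathcal C(\Gamma)\text{ has a solution}\iff\Gamma\text{ is $3$-colorable}.
\end{equation}

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

We combine the system in \eqref{oneblock} with a transposed copy, in such a way that the rules (G2) and (G3) can be met by either copy.

Let $Z=X\oplus Y$, which has dimension $D+6$. A rule $(h,\eta,A)$ with $h\in X$ and $\eta\in Y$ is also a rule for functions $\Psi:Z\to Z$, and so is its transpose. We define its \emph{double} to be the rule $(h+\eta,h+\eta,A)$, which is its own transpose. Let $\mathcal S(\Gamma,\Gamma')$ consist of the following rules.
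\begin{itemize}
\item[(S1)] $(z,z',\{0\})$, where $z$ and $z'$ are standard basis vectors that both lie in $X$ or both lie in $Y$.
\item[(S2)] The rules (G1) and their transposes.
\item[(S3)] The doubles of the rules (G2) and (G3).
\item[(S4)] The rules of $\mathcal C(\Gamma)$ and of $\mathcal C(\Gamma')^T$.
\end{itemize}
Each of (S1), (S2) and (S3) is preserved by transposition. Therefore
\begin{equation}\label{swap}
\mathcal S(\Gamma,\Gamma')^T=\mathcal S(\Gamma',\Gamma).
\end{equation}

\begin{proposition}\label{double}
The system $\mathcal S(\Gamma,\Gamma')$ has a solution if and only if $\Gamma$ is $3$-colorable.
\end{proposition}

\begin{proof}
The rules (S1) say exactly that
$$\Psi(\xi,w)=(\varphi(w),\psi(\xi))\qquad(\xi\in X,\ w\in Y)$$
for some functions $\psi:X\to Y$ and $\varphi:Y\to X$. For such a $\Psi$, a rule $(h,\eta,A)$ with $h\in X$ and $\eta\in Y$ concerns only $\psi$, and its transpose concerns only $\varphi$. Its double says that
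\begin{equation}\label{sumslopes}
\frac{\eta\cdot(\psi(\xi+sh)-\psi(\xi))}{s}+\frac{h\cdot(\varphi(w+s\eta)-\varphi(w))}{s}\in A
\end{equation}
for all $\xi\in X$, $w\in Y$ and $s\neq0$.

Suppose that $\Gamma$ is $3$-colorable. Let $\psi$ be a solution of $\mathcal G\cup\mathcal C(\Gamma)$, and let $\varphi=0$. Then (S3) holds by \eqref{sumslopes}. The transposes of (G1) and of $\mathcal C(\Gamma')$ hold because all these rules allow the slope $0$. So $\Psi$ is a solution.

Conversely, let $\Psi$ be a solution. Then $\psi=(g,\tau,\mu,\nu)$ solves $\mathcal C(\Gamma)$, so $g$ is a function on $U$. Restrict $\varphi$ to $P$ and keep only its $x$ and $t$ coordinates. The resulting map $P\to U$ obeys the transposes of (G1). By Proposition \ref{rigid}, it is a constant plus an $\F$-linear map $L:P\to U$. Define
$$\tilde g=g+L^T:U\to P.$$

Let $(h,\eta,A)$ be a rule of $\mathcal G$. The slopes of $\eta\cdot\tilde g$ along $h$ are those of $\eta\cdot g$ increased by $\eta\cdot L^Th=h\cdot L\eta$. For a rule in (G1), both contributions are zero by (S2). For a rule in (G2) or (G3), their sum lies in $A$ by \eqref{sumslopes} with $w=0$. Hence $\tilde g$ solves $\mathcal G$.

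By Proposition \ref{onto}, the map $x\mapsto\tilde g_{2,1}(x,1)-\tilde g_{2,1}(x,0)$ is onto. It differs from $x\mapsto g_{2,1}(x,1)-g_{2,1}(x,0)$ by a constant, so the latter map is onto too. Proposition \ref{color}(c) now shows that $\Gamma$ is $3$-colorable.
\end{proof}

It remains to count the rules. Since $D+3\leq e^2+1$, the number of rules in (S1) and (S4) is at most
$$9+(D+3)^2+2(D+9)\leq3e^4<q.$$
There are $2(e-1)q$ rules in (S2). There are at most $q+\frac12q^{(e+1)/2}$ rules in (S3), because $S$ and $-S$ give the same rule in (G3). The total is less than
$$\tfrac12q^{(e+1)/2}+2eq\leq q^{(e+1)/2}.$$

We may therefore apply Proposition \ref{translate} with $a=b=D+6$ and $r=(e+3)/2$. It gives a set $E=E(\mathcal S(\Gamma,\Gamma'))$ in dimension
$$2(D+6)+2r+1=e^2+4e+12.$$
By Proposition \ref{double}, $E$ tiles if and only if $\Gamma$ is $3$-colorable. By \eqref{swap} and Proposition \ref{double}, $E$ is spectral if and only if $\Gamma'$ is $3$-colorable. For fixed $e$, every step of the construction takes time polynomial in $q$. \qed

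\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

Both tiling and spectrality are in NP, with a tiling partner or a spectrum as the certificate. Checking a spectrum requires only counting. Indeed, for $\xi\neq0$ we have $\widehat E(\xi)=0$ if and only if $E$ has equally many points on each of the $p$ hyperplanes $x\cdot\xi=c$ \cite[Lemma 2.1]{AAB17}.

For hardness we reduce from graph $3$-colorability, which is NP-complete \cite{GJS76}. We may add isolated vertices to the graph to ensure that $n\geq e$. We may also raise the dimension, since $E\times\{0\}$ tiles or is spectral exactly when $E$ does. For tiling, intersect a partner with the smaller space, or extend it by the new coordinates. For spectrality, restrict or extend the characters.

\begin{itemize}
\item[(a)] Take $e=3$, and let $q=p$ be the least prime with $p\equiv2\bmod3$ and $p>(3n+2)^4$. By the prime number theorem for arithmetic progressions, $p=O(n^4)$. Apply Theorem \ref{main1} with $\Gamma$ the given graph and $\Gamma'$ a graph with no edges. The resulting subset of $\Z_p^{33}$ is spectral, and it tiles if and only if $\Gamma$ is $3$-colorable. This proves the claim for (T). Exchanging the two graphs proves it for (S).

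\item[(b)] Take $e=p-2$. Let $q=p^k$, where $k$ is least such that $q>(3n+2)^4$ and $k\equiv1$ modulo the order of $p$ in $(\Z/e\Z)^\times$. Then $q-1\equiv p-1\equiv1\bmod e$, so $\gcd(e,q-1)=1$. For fixed $p$ we have $q=O(n^4)$. The additive group of $\F_q^d$ is $\Z_p^{kd}$, and its order is polynomial in $n$. Now argue as in (a).

\item[(c)] Choose $e=3$ and $p$ as in (a), so that $D=7$. The system $\mathcal G\cup\mathcal C(\Gamma)$, for functions $\F^3\to\F^{10}$, has fewer than $p^2$ rules by the count in Section \ref{sec:proof1}. Apply Proposition \ref{translate} with $r=3$ to this system and to its transpose. We obtain two subsets of $\Z_p^{20}$. By \eqref{oneblock}, the first tiles, and the second is spectral, exactly when $\Gamma$ is $3$-colorable. \qed
\end{itemize}

\section{Low dimensions and small primes}

In dimension $d\leq3$, every tile has a subspace as a tiling partner \cite[Theorem 1.1]{AAB17}. Tiling can therefore be decided in polynomial time by trying all subspaces. Unless P $=$ NP, the least dimension in which tiling is NP-complete thus lies between $4$ and $20$. We have not tried to optimize the constants $20$ and $33$, and it would be interesting to know on which side dimension four falls.

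Our method needs an exponent $3\leq e<p$ coprime to $q-1$. For this reason Theorem \ref{main2}(b) leaves out the primes $2$ and $3$. For the same reason, the hard instances in a fixed dimension use only primes in certain residue classes. We do not know whether a single dimension admits the conclusion of Theorem \ref{main1} for all large primes.

Finally, our results do not settle the three-dimensional question of \cite{AAB17}, namely whether $\Z_p^3$ contains a spectral set of size $mp$ with $1<m<p$. In that dimension a spectral set tiles exactly when its size is a power of $p$. Theorem \ref{main2} shows that, unless P $=$ NP, no criterion of this kind exists in dimension $33$ and above.

\end{document}
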